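\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\res{\operatorname{res}}
\def\al{\mathrm{al}}
\def\Sym{\mathrm{Sym}}
\def\Alb{\operatorname{Alb}}
\def\reg{\mathrm{reg}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\p{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The sine-Gordon equation over subvarieties]
{The Sine-Gordon Equation over Subvarieties in the Jacobian of an Arbitrary Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsutani found a sine-Gordon relation with remainder terms for al functions on the strata $W_m$ of a hyperelliptic Jacobian. We extend it to every curve and determine when an exact equation holds. For $m\ge2$, the logarithm of an al function on $W_m$ satisfies an equation $L\phi=G(\phi)$, with $L$ of constant coefficients and any order, if and only if the function and the coordinates come from the sine-Gordon solution of a hyperelliptic curve of genus $m$. The equation is then the sine-Gordon equation. We also prove that every meromorphic solution of the sine-Gordon, KdV or KP equation on $W_m$ descends to an abelian variety of dimension at most $m$, and that a proper subvariety of a simple abelian variety carries only constant solutions.
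\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g$ with Jacobian $\mathcal J$. The Abel map sends $\Sym^m(C)$ birationally onto a subvariety $W_m$ for $1\le m\le g$, and
$$
W_1\subset W_2\subset\cdots\subset W_g=\mathcal J .
$$
Any $m$ independent linear coordinates of $\mathcal J$ are local coordinates at a general point of $W_m$. One may therefore ask which soliton equations, known to hold on $\mathcal J$, survive on $W_m$.

For hyperelliptic curves, Vanhaecke \cite{V} related these strata to the Sato Grassmannian, and Abenda and Fedorov \cite{AF} related them to mechanical systems whose solutions have algebraic branch points. Trigonal strata occur in rigid body motion \cite{BEF}, and hierarchies on Birkhoff strata were constructed in \cite{KMM}.

On a hyperelliptic Jacobian, a constant multiple $N$ of the squared ratio $(\al_r/\al_s)^2$ of Weierstrass's al functions satisfies
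\begin{equation}\label{SG}
\p_a\p_b\log N=N-N^{-1}
\end{equation}
for suitable constant vector fields $\p_a,\p_b$ \cite{Mu,M1}. With $N=e^{\sqrt{-1}\,\psi}$ this is the sine-Gordon equation. Matsutani \cite{M2} showed that on a hyperelliptic stratum this \emph{Weierstrass relation} holds with $g-m$ remainder terms, and that they vanish for certain singular curves. Ayano and Buchstaber \cite{AB} obtained an analogue for KdV: a deformed equation on $W_2$ in genus three, which again becomes exact on a singular curve. Komeda and Matsutani \cite{KM}, referring to \cite{M2}, expected relations on the strata of general curves. The conditions for an exact equation in \cite{M2,AB} are sufficient ones, for particular functions and coordinates. The singular curves used there have geometric genus at most $m$.

This article has three results.
\begin{enumerate}
\item Theorem \ref{thmA} gives the Weierstrass relation on $W_m$ for every curve and every $m$. It contains the main theorem of \cite{M2}.
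\item Theorem \ref{thmB} gives a necessary and sufficient condition for an exact equation $L\phi=G(\phi)$ when $m\ge 2$. The curve, the al function $e^\phi$, the linear coordinates, the constant coefficient operator $L$ and the function $G$ are all arbitrary. For $\al_r/\al_s$ on a smooth hyperelliptic curve, the answer is the family $y^2=x\,p(x^k)$ with $k$ odd and $g=km$. Thus the exact equation does occur on proper strata of smooth curves.
\item Theorem \ref{thmC} treats arbitrary meromorphic functions. On every $W_m$, and on a large class of other subvarieties of abelian varieties, a solution of the sine-Gordon, KdV or KP equation is pulled back from an abelian variety. In particular, on a proper stratum of a simple Jacobian, no other choice of nonconstant function or of linear coordinates removes the extra terms of \cite{M2,AB}.
\end{enumerate}

The first result develops the residue method of \cite{Ba,M2}. The local step in the third is the Painlev\'e test \cite{WTC}. Its global step is in the spirit of Guillot's classification of meromorphic vector fields on surfaces with single-valued solutions \cite{G}, but we work in any dimension and do not assume single-valuedness. Solutions on abelian varieties themselves are the subject of Krichever and Shiota \cite{KS}; we do not classify those.

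\section{Differentials of an Algebraic Curve}

Fix an $m$-dimensional space $V$ of holomorphic differentials on $C$. Let $D=p_1+\cdots+p_m$ be a general point of $\Sym^m(C)$ and $z_i$ a local parameter near $p_i$. For a differential $\omega$, we write $\omega(p_i)$ and $\omega'(p_i)$ for the values at $p_i$ of $\omega/dz_i$ and of its derivative.

\begin{definition}
\begin{enumerate}
\item A basis $\omega_1,\dots,\omega_m$ of $V$ gives the \emph{linear coordinates} $v_k=\sum_i\int^{p_i}\omega_k$ on $W_m$. For $a\in V^*$ we put $\p_a=\sum_k a(\omega_k)\,\p/\p v_k$. Thus the symbol of an operator with constant coefficients is a polynomial function on $V$.
\item Let $\Omega$ be a differential of the third kind, meaning that it has at least one pole and all its poles are simple. We put
$$
\phi(D)=\sum_{i=1}^m\int^{p_i}\Omega
$$
and call $e^\phi$ an \emph{al function} on $W_m$.
\item Let $\ell_1,\dots,\ell_m$ be the basis of $V$ with $\ell_i(p_j)=\delta_{ij}$. We put $\Omega_D=\sum_i\Omega(p_i)\ell_i$ and $\rho=\Omega-\Omega_D$, so that $\rho$ vanishes on $D$.
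\end{enumerate}
\end{definition}

For example, $\Omega=dh/h$ gives $\prod_ih(p_i)$ for any nonconstant meromorphic function $h$. On a hyperelliptic curve $y^2=f(x)$ with $f(a_r)=f(a_s)=0$, the differential
\begin{equation}\label{Om}
\Omega=\frac12\,d\log\frac{x-a_r}{x-a_s}
\end{equation}
gives $\al_r/\al_s$, where $\al_r^2=U(a_r)$ and $U(x)=\prod_i(x-x(p_i))$.

\begin{lemma}
For $a,b\in V^*$,
\begin{equation}\label{vf}
\p_a=\sum_i a(\ell_i)\frac{\p}{\p z_i},\qquad
\p_a\p_b\phi=\sum_i\rho'(p_i)\,a(\ell_i)\,b(\ell_i).
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from $dv_k=\sum_i\omega_k(p_i)dz_i$ and $\omega_k=\sum_i\omega_k(p_i)\ell_i$. It gives $\p_a\phi=a(\Omega_D)$. Differentiating $\Omega_D(p_i)=\Omega(p_i)$, we find $(\p_b\Omega_D)(p_i)=\rho'(p_i)b(\ell_i)$. Hence $\p_b\Omega_D=\sum_i\rho'(p_i)b(\ell_i)\ell_i$, and we apply $a$.
\end{proof}

\section{Weierstrass relation on $W_m$}

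In this section $V=H^0(K_C-E)$, where $E$ is an effective divisor of degree $g-m$ with $h^0(E)=1$. By Riemann--Roch, $\dim V=m$. Let $P\ne Q$ be points outside $E$ with local parameters $z_P,z_Q$ centered at them. Evaluation of differentials at $P$ and $Q$ defines $\p_P$ and $\p_Q$.

The divisor $D+E$ is nonspecial of degree $g$. So there is a unique function $\psi_P$ with poles bounded by $D+E+P$ such that $\psi_P=z_P^{-1}+O(1)$ at $P$ and $\psi_P(Q)=0$. Define $\psi_Q$ symmetrically and put
$$
T=-\psi_P\psi_Q .
$$
The poles of $T$ are bounded by $2D+2E$.

This function can be written explicitly. Let $\vartheta$ be the theta function on divisors of degree $g-1$, vanishing on the effective classes, and let $\mathcal E$ be the prime form \cite{F}. By Riemann's theorem,
$$
\psi_P(X)=\frac{\vartheta(D+E-P)}{\mathcal E(P,Q)\,\vartheta(D+E-Q)}\cdot
\frac{\mathcal E(X,Q)\,\vartheta(D+E+P-Q-X)}{\mathcal E(X,P)\,\vartheta(D+E-X)},
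$$
where $\mathcal E(X,P)\sim z_P(X)$ near $P$. Therefore
$$
T(X)=\frac{\vartheta(D+E+P-Q-X)\,\vartheta(D+E+Q-P-X)}
{\mathcal E(P,Q)^2\,\vartheta(D+E-X)^2}.
$$

\begin{theorem}\label{thmA}
For every differential $\Omega$ of the third kind with no pole on $E$,
\begin{equation}\label{WR}
\p_P\p_Q\phi=\sum_{X:\ \text{pole of }\Omega}(\res_X\Omega)\,T(X)
+\sum_{e\in\operatorname{supp}E}\res_e(T\rho).
\end{equation}
\end{theorem}

\begin{proof}
Since $\ell_i$ vanishes on $E$ and at $p_j$ for $j\ne i$, the differential $\psi_P\ell_i$ has poles at most at $P$ and $p_i$. Hence $\res_{p_i}(\psi_Pdz_i)=-\ell_i(P)$, and likewise for $Q$. As $\rho(p_i)=0$, we get
$$
\res_{p_i}(T\rho)=-\rho'(p_i)\ell_i(P)\ell_i(Q).
$$
By \eqref{vf} these residues add up to $-\p_P\p_Q\phi$. The other residues of $T\rho$ form the right hand side of \eqref{WR}, and the sum of all residues is zero.
\end{proof}

If $\Omega$ has only the poles $P,Q$, with residues $1,-1$, the first sum is $T(P)-T(Q)$. For $m=g$ there is no second sum, and \eqref{WR} is the two-dimensional Toda equation that follows from Fay's identity \cite{F}.

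\begin{corollary}
Let $C$ be $y^2=f(x)$ with $\deg f=2g+1$, let $a_1,\dots,a_g$ be distinct roots of $f$, and put $q=\prod_{k>m}(x-a_k)$. Let $V=\{u\,q\,dx/2y:\deg u<m\}$, and let $\p_r$ correspond to $u\mapsto u(a_r)$. For distinct $r,s\le m$,
\begin{align*}
-\p_r\p_s\log\frac{\al_r}{\al_s}
={}&\frac1{a_r-a_s}\left(\frac{f'(a_r)}{q(a_r)^2}\frac{\al_s^2}{\al_r^2}
+\frac{f'(a_s)}{q(a_s)^2}\frac{\al_r^2}{\al_s^2}\right)\\
&+\sum_{k>m}\frac{(a_r-a_s)f'(a_k)}{(a_k-a_r)^2(a_k-a_s)^2q'(a_k)^2}\,
\frac{\al_r^2\al_s^2}{\al_k^4}.
\end{align*}
\end{corollary}

\begin{proof}
Take $E=\sum_{k>m}(a_k,0)$, $P=(a_r,0)$, $Q=(a_s,0)$ and $\Omega$ as in \eqref{Om}. Put $\eta=y/q$ and $z_P=\eta\,q(a_r)^2/f'(a_r)$, and similarly for $Q$. Then $\p_P=\p_r$ and $\p_Q=\p_s$. Let $S$ be the polynomial of degree at most $m+1$ with $S(x(p_i))=\eta(p_i)$ and $S(a_r)=S(a_s)=0$. Then
$$
\psi_P=\frac{U(a_r)(\eta+S)}{(x-a_r)U},\qquad
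T=-\frac{U(a_r)U(a_s)(\eta+S)^2}{(x-a_r)(x-a_s)U^2}.
$$
The first line of the formula is $T(Q)-T(P)$. At $e=(a_k,0)$ the differential $\Omega_D$ vanishes twice, so $\res_e(T\rho)=\res_e(T\Omega)$. Since $\eta^2\sim f'(a_k)q'(a_k)^{-2}(x-a_k)^{-1}$ there, this gives the second line.
\end{proof}

This is Theorem 3.1 of \cite{M2}, where $\p/\p v_r^{(m)}=q(a_r)\p_r$. The formula printed there differs from ours in its constant factors.

\section{Sine-Gordon equation on $W_m$}

Now $V$ is again arbitrary. The model for an exact equation is a curve of genus $m$,
\begin{equation}\label{model}
C':\quad \eta^2=R(\xi)=R_1\xi+\cdots+R_{2m+1}\xi^{2m+1},
\end{equation}
where $R$ has $2m+1$ distinct roots. Its holomorphic differentials are $u(\xi)d\xi/\eta$ with $\deg u<m$. Let $u_\infty$ be the coefficient of $\xi^{m-1}$ in $u$, and let $\p_0,\p_\infty$ correspond to the functionals $u(0),u_\infty$. The classical relation, rederived in Lemma \ref{lemB}, is
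\begin{equation}\label{classical}
\p_0\p_\infty\log N=\frac{(-1)^{m-1}}2\left(R_{2m+1}N-\frac{R_1}N\right),
\qquad N=\xi_1\cdots\xi_m ,
\end{equation}
where $\xi_i=\xi(p_i)$. Rescaling $N$ and $\p_0$ turns it into \eqref{SG}.

\begin{theorem}\label{thmB}
Let $m\ge2$, let $\Omega$ be of the third kind, and let $L\neq0$ be a differential operator in $v_1,\dots,v_m$ with constant coefficients and no constant term. The following are equivalent.
\begin{enumerate}
\item On some open subset of $W_m$ we have $L\phi=G(\phi)$ for a holomorphic function $G$.
\item There is a nonconstant map $(\xi,\eta):C\to C'$ to a curve \eqref{model} such that $V$ is the pullback of $H^0(K_{C'})$, $\Omega$ is a constant multiple of $d\xi/\xi$, and $L$ is a constant multiple of $\p_0\p_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{classical}, (2) implies (1). Assume (1). The function $H=L\phi$ and the form $d\phi$ are rational on $C^m$, so
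\begin{equation}\label{wedge}
dH\wedge d\phi=0
\end{equation}
holds identically. We use only this identity. Our plan is to compare it with the poles of $H$. The poles of $\Omega$ will produce $\xi$, and the absence of other poles will produce the equation of $C'$. Let $n\ge1$ be the order of $L$ and $L_n$ its principal symbol. The letter $c$ denotes various nonzero constants.

\smallskip
\emph{Step 1: a pole of $\Omega$.}
Let $P$ be a pole with residue $\nu$ and local parameter $z$, and let $e$ be the least order at $P$ of an element of $V$. General points $p_2,\dots,p_m$ are zeros of some $\alpha\in V$, unique up to scale. As $\alpha$ has finitely many zeros, the map $(p_2,\dots,p_m)\mapsto[\alpha]\in\PP(V)$ is dominant. So $L_n(\alpha)\neq0$, and we may normalize $\alpha=z^e(1+O(z))dz$.

Let $p_1\to P$, and write $z=z(p_1)$. Choose $\lambda_i\in V$ with $\lambda_i(p_j)=\delta_{ij}$ for $i,j\ge2$. Then $\ell_1=\alpha/\alpha(p_1)$, while $\ell_i=\lambda_i-\lambda_i(p_1)\ell_1$ is holomorphic at $z=0$ for $i\ge2$. By \eqref{vf},
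$$
\p_b=z^{-e}\bigl(b(\alpha)+O(z)\bigr)\frac\p{\p z}+\sum_{i\ge2}O(1)\frac{\p}{\p z_i}.
$$
Since $\phi-\nu\log z$ is holomorphic, the leading term of $H$ is $c\,L_n(\alpha)z^{-n(e+1)}$. The leading terms of the $dz\wedge dz_i$ components of \eqref{wedge} now give
\begin{equation}\label{key}
d\log L_n(\alpha)=-\frac{n(e+1)}\nu\sum_{i=2}^m p_i^*\Omega
\qquad\text{on }C^{m-1}.
\end{equation}

\smallskip
\emph{Step 2: the function $\xi$.}
Let $\Gamma\subset\PP^{m-1}$ be the image of $C$ under the linear system $V$. We claim that $\deg\Gamma=m-1$. This is clear for $m=2$. Suppose that $m\ge3$ and $\deg\Gamma\ge m$. For $[\alpha]$ near a general point of $\PP(V)$, choose $m$ moving zeros $q_1,\dots,q_m$ of $\alpha$, holomorphic in $[\alpha]$ and with distinct images in $\Gamma$. By the general position theorem \cite[III.1]{ACGH}, any $m-1$ of these images are linearly independent. Hence any $m-1$ of the $q_i$ determine $[\alpha]$, and they are local coordinates on $\PP(V)$.

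The left hand side of \eqref{key} depends only on $[\alpha]$. So $\sum_{i\ne k}q_i^*\Omega$ is independent of $k$, and $q_1^*\Omega=q_2^*\Omega$. This is impossible, because $q_1$ and $q_2$ belong to one coordinate system.

Thus $\Gamma$ is a rational normal curve. Any affine coordinate $\xi$ on $\Gamma\cong\PP^1$ gives
$$
V=\{u(\xi)\,d\xi/\eta:\ \deg u<m\}
$$
for some meromorphic function $\eta$ on $C$. We identify $V$ with the space of these polynomials $u$.

\smallskip
\emph{Step 3: $\Omega$ and $L_n$.}
Choose $\xi$ with $\xi(P)=\infty$. Then $\alpha=c\prod_{i\ge2}(\xi-\xi_i)$. Fixing $p_3,\dots,p_m$ in \eqref{key}, we see that $\Omega=c\,dr/r$ for a polynomial $r(\xi)$. So $\Omega$ comes from a differential on $\Gamma$, whose residues at all other poles are negative multiples of its residue at $\xi(P)$. This holds for every pole $P$, so the differential on $\Gamma$ has exactly two poles. Placing them at $0,\infty$ and rescaling $\Omega$, we have $\Omega=d\xi/\xi$.

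If $\xi$ has a pole of order $\epsilon$ at $P$, then $\nu=-\epsilon$, and \eqref{key} becomes $L_n(\alpha)=c\,(\xi_2\cdots\xi_m)^j$ with $j=n(e+1)/\epsilon$. Hence $j$ is a positive integer, and by homogeneity
\begin{equation}\label{symbol}
L_n(u)=c\,u(0)^j\,u_\infty^{\,n-j}.
\end{equation}
The same argument with $1/\xi$ gives $n-j=n(e+1)/\epsilon>0$ at a zero of $\xi$ of order $\epsilon$. The number $e$ is the order of $d\xi/\eta$ at a zero of $\xi$, and of $\xi^{m-1}d\xi/\eta$ at a pole. Therefore
\begin{equation}\label{growth}
|\eta|\asymp|\xi|^{j/n}\quad(\xi\to0),\qquad
|\eta|\asymp|\xi|^{m+j/n}\quad(\xi\to\infty),\qquad 0<j<n.
\end{equation}

\smallskip
\emph{Step 4: the curve $C'$.}
Put $U=\prod_i(\xi-\xi_i)$, $l_i=U/((\xi-\xi_i)U'(\xi_i))$ and $\eta_i=\eta(p_i)$. Then
\begin{equation}\label{vf2}
\phi=\sum_i\log\xi_i,\qquad \p_b=\sum_i b(l_i)\,\eta_i\frac\p{\p\xi_i}.
\end{equation}
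Observe that $H$ has no pole along a divisor $\delta=0$ on which $\phi$ is holomorphic and nonconstant. Otherwise the leading term of \eqref{wedge} would give $d\delta\wedge d\phi=0$ on it. We apply this twice.

First let $p_1,p_2$ lie on two sheets of $C$ over a general disc in the $\xi$-line, and let $\delta=\xi_1-\xi_2\to0$. Then $l_1=u_*/\delta+O(1)$, $l_2=-u_*/\delta+O(1)$ and $l_i=O(1)$ for $i\ge3$, where
$$
u_*=(\xi-\xi_2)\prod_{i\ge3}\frac{\xi-\xi_i}{\xi_2-\xi_i}.
$$
For $F$ holomorphic and $k>0$, we obtain
\begin{gather*}
\p_b\phi=b(u_*)\frac{\eta_1-\eta_2}{\xi_2}\,\delta^{-1}+O(1),\\
\p_b(F\delta^{-k})=-k\,b(u_*)(\eta_1+\eta_2)F\delta^{-k-2}+O(\delta^{-k-1}).
\end{gather*}
So the coefficient of $\delta^{1-2n}$ in $H$ is $c\,L_n(u_*)(\eta_1-\eta_2)(\eta_1+\eta_2)^{n-1}/\xi_2$. It must vanish, and $L_n(u_*)\ne0$ by \eqref{symbol}. Hence $\eta^2$ takes the same value on all sheets, that is, $\eta^2=R(\xi)$ with $R$ rational.

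Next suppose that $R$ has a pole at $\xi_*\ne0,\infty$, so that $\eta\sim c\,(\xi-\xi_*)^{-\mu}$ with $\mu>0$. By \eqref{vf2},
$$
H\sim c\,L_n(l_1)\,(\xi_1-\xi_*)^{1-n(\mu+1)}\qquad(\xi_1\to\xi_*),
$$
and $L_n(l_1)\neq0$ by \eqref{symbol}. This is again a forbidden pole, since $m\ge2$. Thus $R$ is a Laurent polynomial.

By \eqref{growth}, $2j/n$ is an integer strictly between $0$ and $2$. So $n=2j$, and $R$ is a polynomial of degree $2m+1$ with a simple zero at $0$. Its roots are distinct because $d\xi/\eta$ is holomorphic on $C$. This gives the map $C\to C'$.

\smallskip
\emph{Step 5: the operator.}
We may now work on $C'$. The involution $\eta\mapsto-\eta$ fixes $\phi$ and changes the sign of every $\p_b$. So the sum of the terms of odd order in $L$ satisfies \eqref{wedge} by itself. We have shown that \eqref{wedge} forces the order to be even, so this sum is zero. Hence $L=c\,(\p_0\p_\infty)^j$ plus terms of even order at most $2j-2$. The next lemma gives $j=1$ and completes the proof.
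\end{proof}

\begin{lemma}\label{lemB}
On $\Sym^m(C')$ put $\phi=\log N$ and $\Delta=\p_0\p_\infty$.
\begin{enumerate}
\item Equation \eqref{classical} holds for all $m\ge1$.
\item If $m\ge2$, $j\ge2$ and $L-\Delta^j$ has order at most $2j-2$, then $L\phi$ is not a function of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We follow \cite{M1}. Put $w_i=\eta_i/(\xi_iU'(\xi_i))$. By \eqref{vf2}, $\p_\infty\phi=\sum_iw_i$ and $\p_0=-U(0)\sum_kw_k\,\p/\p\xi_k$. For $k\ne i$ we have $w_k\,\p w_i/\p\xi_k=w_kw_i/(\xi_i-\xi_k)$, and these terms cancel in pairs. Hence
$$
\Delta\phi=-\frac{U(0)}2\sum_i\frac{\p (w_i^2)}{\p\xi_i}
=-\frac{U(0)}2\sum_i\res_{\xi_i}\frac{R\,d\xi}{\xi^2U^2}.
$$
The other residues are $R_1/U(0)^2$ at $0$ and $-R_{2m+1}$ at $\infty$. Since $U(0)=(-1)^mN$, we get \eqref{classical}.

(2) Let $\xi_1=z^{-2}\to\infty$ and $s=N^{-1/2}=z(\xi_2\cdots\xi_m)^{-1/2}$. In the coordinates $(s,\xi_2,\dots,\xi_m)$ all $\p_b$ are holomorphic at $s=0$. With $\lambda^2=R_{2m+1}$ we have $w_1=\lambda z^{-1}+O(z)$, and for $i\ge2$,
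$$
w_i=-z^2\tilde w_i+O(z^4),\qquad
\tilde w_i=\frac{\eta_i}{\xi_i\prod_{k\ne1,i}(\xi_i-\xi_k)} .
$$
Put $\kappa=(-1)^{m-1}\lambda^2/4$. Then $\Delta\phi=2\kappa s^{-2}+O(s^2)$ and
$$
\p_0\phi\,\p_\infty\phi=4\kappa s^{-2}\bigl(1+\sigma s+O(s^2)\bigr),\qquad
\sigma=-\frac{(\xi_2\cdots\xi_m)^{1/2}}\lambda\sum_{i\ge2}\frac{\tilde w_i}{\xi_i}.
$$
The function $\sigma$ is nonconstant, being unbounded as $\xi_2\to0$. From $s^{-k}=e^{k\phi/2}$ we get
$$
\Delta s^{-k}=\kappa\bigl(k(k+1)s^{-k-2}+k^2\sigma s^{-k-1}\bigr)+O(s^{-k}).
$$
By induction,
$$
\Delta^j\phi=2\kappa^j\bigl(A_js^{-2j}+B_j\sigma s^{1-2j}\bigr)+O(s^{2-2j}),
$$
where $A_j=(2j-1)!$, $B_1=0$ and $B_{j+1}=4j^2A_j+2j(2j-1)B_j$. So $B_j>0$ for $j\ge2$. Since $(L-\Delta^j)\phi=O(s^{2-2j})$, the coefficient of $s^{1-2j}$ in $L\phi$ is nonconstant. Thus $L\phi$ is not a function of $s$ alone.
\end{proof}

We return to the classical al functions. A M\"obius transformation moves $a_r,a_s$ to $0,\infty$, and then $(\al_r/\al_s)^2$ is a constant multiple of $x_1\cdots x_m$.

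\begin{corollary}\label{corB}
Let $C$ be the smooth curve $y^2=f(x)$ with $\deg f=2g+1$ and $f(0)=0$. Let $2\le m\le g$ and $N=x_1\cdots x_m$. Then $\phi=\log N$ satisfies an equation as in Theorem \ref{thmB} if and only if
$$
f(x)=x\,p(x^k),\qquad k\text{ odd},\qquad g=km,
$$
for a polynomial $p=\sum_{i=0}^{2m}\beta_i\xi^i$, and $V$ is spanned by
$$
\omega_i=k\,x^{k(i-1)+(k-1)/2}\,\frac{dx}y\qquad(i=1,\dots,m).
$$
The equation is then
$$
\frac{\p^2}{\p v_1\p v_m}\log N^k=\frac{(-1)^{m-1}}2\bigl(\beta_{2m}N^k-\beta_0N^{-k}\bigr).
$$
\end{corollary}

\begin{proof}
Theorem \ref{thmB} gives $d\xi/\xi=k\,dx/x$, where $2k$ is the order of $\xi$ at $(0,0)$. Replacing $\xi$ by $1/\xi$ if necessary, we have $k>0$. As $x$ is not a square on $C$, $k$ is an integer, and we may take $\xi=x^k$. Since $d\xi/\eta$ is holomorphic, $\eta/y\in\CC(x)$. Write $R=\xi p(\xi)$. Then $x^kp(x^k)/f(x)$ is a square in $\CC(x)$. Both $f$ and $p(x^k)$ are squarefree, and $f(0)=0\ne p(0)$. So $k$ is odd and, after rescaling $\eta$, $f=xp(x^k)$. Conversely, $(\xi,\eta)=(x^k,x^{(k-1)/2}y)$ is a map as in the theorem, and $\omega_i=\xi^{i-1}d\xi/\eta$.
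\end{proof}

For example, the surface $W_2$ in the six-dimensional Jacobian of $y^2=x^{13}-x$ carries an exact sine-Gordon equation. In the coordinates of \cite{M2}, the map $C\to\Gamma$ has degree two, so on a smooth curve an exact equation forces $k=1$ and $m=g$. The nodal curves of geometric genus $m$ in \cite[Corollary 3.4]{M2} give, after normalization, the case $C=C'$ of Theorem \ref{thmB}.

\section{Sine-Gordon equation on subvarieties of an abelian variety}

Finally we allow an arbitrary meromorphic function $N$. Along with \eqref{SG} we treat the KP equation
\begin{equation}\label{KP}
\p_a^2(\p_a^2N-3N^2)+\p_a\p_cN+3\p_b^2N=0,\qquad a\ne0 .
\end{equation}
Solutions of the KdV equation satisfy it with $b=0$.

\begin{definition}
Let $Z$ be a normal projective variety of dimension $m\ge1$ with a morphism to an abelian variety $A$. Let $V$ be an $m$-dimensional space of holomorphic one-forms on $A$. The pair $(Z,V)$ is \emph{admissible} if the pullback of every nonzero $\omega\in V$ has finitely many zeros on the smooth locus $Z_\reg$.
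\end{definition}

We identify $V$ with its pullback. Since $\dim\PP(V)<m$, no nonzero form of $V$ vanishes at a general point of $Z$. So integration gives local coordinates $v$ there, with values in $V^*$, and the $\p_a$ are commuting derivations of $\CC(Z)$. In each of the following cases \emph{every} $V$ is admissible.
\begin{enumerate}
\item[(a)] $Z=\Sym^m(C)$ and $A=\mathcal J$. Here $\omega$ vanishes at $D$ exactly when $D\le\operatorname{div}\omega$ \cite[IV.1]{ACGH}.
\item[(b)] $Z$ is the normalization of a subvariety of a simple $A$. A curve of zeros of $\omega$ would generate an abelian subvariety on which $\omega$ vanishes.
\item[(c)] $Z\subset A$ is smooth with ample normal bundle. Along a curve of zeros, $\omega$ would give a trivial quotient of that bundle.
\end{enumerate}

\begin{theorem}\label{thmC}
Let $(Z,V)$ be admissible and let $N\in\CC(Z)$ be a nonconstant solution of \eqref{SG} or \eqref{KP}. Then there is a surjective morphism $q:Z\to B$ to an abelian variety such that
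$$
q^*H^0(B,\Omega^1_B)\subset V,\qquad N\in q^*\CC(B).
$$
\end{theorem}

\begin{proof}
We pass to the variety $Y$ whose function field $K$ is generated by $N$ and all its derivatives. We then show that a branch divisor of $v$ on $Y$ would be noncharacteristic, and that the equation forbids this.

\smallskip
\emph{Step 1: the variety $Y$.}
As a subfield of $\CC(Z)$, $K$ is finitely generated. Let $d\ge1$ be its transcendence degree. Every derivation of $K$ extends to $\CC(Z)$, so the restrictions of $\p_i=\p/\p v_i$ span the derivations of $K$. Say $\p_1,\dots,\p_d$ form a basis, and $\p_k=\sum_{i\le d}c_{ki}\p_i$ on $K$ for $k>d$. Commuting with each $\p_j$ shows that the $c_{ki}$ are constants. After a linear change of coordinates, $\p_kK=0$ for $k>d$.

Then $dF=\sum_{i\le d}\p_iF\,dv_i$ for $F\in K$. So $dv_1,\dots,dv_d$ are pullbacks of rational forms on a smooth projective model $\tilde Y$ of $K$. These forms are holomorphic, because their pullbacks to any resolution of $Z$ are. Let $V'\subset V$ be their span.

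Let $A'$ be the quotient of $\Alb(\tilde Y)$ by the largest abelian subvariety on which $V'$ vanishes. Then $V'$ vanishes on no curve in $A'$, and $\tilde Y\to A'$ is generically finite onto its image. Let $Y$ be the normalization of that image in $K$. It is finite over $A'$, so
\begin{equation}\label{nocurve}
V'\text{ vanishes on no algebraic curve in }Y .
\end{equation}
The rational map from $Z$ to $A'$ is a morphism on a resolution $\tilde Z$. The forms of $V'$ come from $A$, so they vanish on every curve contracted by $\tilde Z\to Z$. Such curves are therefore contracted in $A'$. As $Z$ is normal, we get a morphism $Z\to A'$, and it lifts to a surjective morphism $q:Z\to Y$.

\smallskip
\emph{Step 2: a branch divisor is noncharacteristic.}
Suppose that $dv_1\wedge\cdots\wedge dv_d$ vanishes along a prime divisor $F\subset Y$. At a general $y\in F$ some nonzero $\omega\in V'$ vanishes, and then $\omega$ vanishes at every point of $q^{-1}(y)\cap Z_\reg$. This set is nonempty, because some prime divisor of the normal variety $Z$ maps onto $F$. It has dimension at least $m-d$. By admissibility, $d=m$ and $V'=V$, and on a dense open set $F^\circ\subset F$ each nonzero $\omega$ has finitely many zeros.

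So the set of pairs $(y,[\omega])\in F^\circ\times\PP(V)$ with $\omega(y)=0$ has dimension at most $m-1=\dim F$. After shrinking $F^\circ$, each $y$ is a zero of a unique $[\omega_y]$, that is, $dv$ has rank $m-1$ at $y$. The map
$$
\gamma:F^\circ\to\PP(V),\qquad y\mapsto[\omega_y],
$$
has finite fibers and is therefore dominant.

We claim that $v|_F$ is an immersion at a general point. Otherwise it has rank $m-2$, and locally it maps $F$ onto a submanifold $S\subset V^*$ of codimension two, with analytic curves as fibers. On the fiber over $t\in S$, each $\omega_y$ annihilates the tangent space $T_tS$. Hence this fiber lies in $\gamma^{-1}(\Pi)$ for a line $\Pi\subset\PP(V)$. But $\gamma^{-1}(\Pi)$ is algebraic of dimension at most one. So the fiber is an open piece of an algebraic curve on which $V$ vanishes, contrary to \eqref{nocurve}.

Near a general $y\in F$, then, $v(F)$ is a smooth hypersurface $s=0$. Complete $s$ to local coordinates $(s,w)$ on $V^*$. There are local coordinates $(z,w)$ on $Y$ in which
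$$
F=\{z=0\},\qquad v(z,w)=(z^k,w),\qquad k\ge2 .
$$
The covector $ds$ at $v(y)$ is proportional to $\omega_y$. Since $\gamma$ is dominant, for any given $a\ne0$ we have $\p_as\ne0$ at a general point of $v(F)$. In \eqref{SG} both $a$ and $b$ are nonzero, as $N$ is nonconstant.

\smallskip
\emph{Step 3: conclusion.}
By Lemma \ref{lemC} below, $N$ is a meromorphic function of $(s,w)$. So are all its derivatives, and every element of $K$ is invariant under $z\mapsto e^{2\pi\sqrt{-1}/k}z$. This is impossible, since $K=\CC(Y)$ separates general points of $Y$.

Hence $dv_1,\dots,dv_d$ form a basis of the cotangent space at every point of $Y_\reg$. A holomorphic one-form on $A'$ pulls back to $\sum f_i\,dv_i$ with $f_i$ regular on $Y_\reg$. The $f_i$ are constant, because $Y$ is normal and projective. The image of $Y$ generates $A'$, so $\dim A'=d$. Thus $Y\to A'$ is finite, surjective and unramified in codimension one. By purity of the branch locus it is \'etale. So $B=Y$ is an abelian variety, and $H^0(B,\Omega_B^1)=V'$.
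\end{proof}

\begin{lemma}\label{lemC}
Let $N=\sum_{\mu\ge\nu}N_\mu(w)s^\mu$ be a convergent series with exponents in $\frac1k\ZZ$ and $N_\nu\ne0$. Suppose that $N$ solves \eqref{SG} and $\p_as\,\p_bs\neq0$ on $s=0$, or that $N$ solves \eqref{KP} and $\p_as\ne0$ on $s=0$. Then only integer exponents occur.
\end{lemma}

\begin{proof}
This is the resonance computation of \cite{WTC}. The derivations have holomorphic coefficients in $(s,w)$, so they preserve exponents modulo $\ZZ$.

For \eqref{SG}, put $\theta=(\p_as\,\p_bs)|_{s=0}$ and $\log N=\nu\log s+\sum_{\mu\ge0}\phi_\mu s^\mu$. Replacing $N$ by $1/N$ if necessary, assume $\nu\le0$. If $\nu<0$, the leading terms give $\nu=-2$ and $N_{-2}=2\theta$. Suppose that $\mu$ is the least noninteger with $\phi_\mu\neq0$. The coefficient of $s^{\mu-2}$ gives $\mu(\mu-1)=0$ if $\nu=0$, and $\mu(\mu-1)=2$ if $\nu=-2$. Both have only integer roots, a contradiction.

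For \eqref{KP}, put $\theta=\p_as|_{s=0}$. If $\nu<0$, the leading terms give $\nu=-2$ and $N_{-2}=2\theta^2$. Suppose that $\mu$ is the least noninteger with $N_\mu\ne0$. The coefficient of $s^{\mu-4}$ gives $\mu(\mu-1)(\mu-2)(\mu-3)=0$ if $\nu\ge0$, and $(\mu-2)(\mu-3)(\mu(\mu-1)-12)=0$ if $\nu=-2$. Again all roots are integers.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The meromorphic solutions of \eqref{SG} or \eqref{KP} on $W_m$ are exactly the pullbacks of solutions on quotients $\mathcal J\to B$ whose holomorphic one-forms lie in $V$.
\item On a proper irreducible subvariety of a simple abelian variety, every meromorphic solution of \eqref{SG} or \eqref{KP}, in any linear coordinates, is constant.
\item $W_2$ carries a nonconstant solution of \eqref{SG} in some linear coordinates if and only if $\mathcal J$ has a quotient of dimension one or two. In genus three, this means that $\mathcal J$ is not simple.
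\end{enumerate}
\end{corollary}

\begin{proof}
(1) Up to translation, $q$ factors through $\Alb(\Sym^mC)=\mathcal J$. Conversely, if the forms of $B$ lie in $V$, then $W_m\to B$ is surjective and sends each $\p_a$ to a constant vector field. So a function on $B$ is a solution if and only if its pullback is.

(2) Let $Z$ be the normalization and $\tilde Z$ a resolution. A nonconstant solution gives surjections of $\Alb(\tilde Z)$ onto both $A$ and $B\neq0$. The forms of $B$ lie among those of $A$, so $B$ is isogenous to a quotient of $A$. This contradicts $\dim B\le m<\dim A$.

(3) Necessity follows from (1). Conversely, a simple abelian variety of dimension at most two is isogenous to the Jacobian of a curve \eqref{model}. So $\mathcal J$ maps onto such a Jacobian. Choose $V$ containing its forms and pull back \eqref{classical}.
\end{proof}

Admissibility cannot be dropped from Theorem \ref{thmC}. Let $N_0(z)$ be a nonconstant solution of $(\log N_0)''=N_0-N_0^{-1}$ on an elliptic curve $B_0$, and let $h:X\to B_0$ be a covering of genus at least two. Choose a holomorphic differential $\omega\neq0$ on $X$ with a zero at which $dh\ne0$. On $B_0\times X$, with $V=\langle dz,\omega\rangle$, the function $N_0(z+h)$ solves \eqref{SG} for $\p_a=\p_b=\p/\p z$, but it is a branched function of $v$. We do not describe the solutions for pairs that are not admissible.

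\begin{thebibliography}{ACGH}

\bibitem[AF]{AF} S. Abenda and Yu. Fedorov, \emph{On the weak Kowalevski--Painlev\'e property for hyperelliptically separable systems}, Acta Appl. Math. \textbf{60} (2000), 137--178.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[AB]{AB} T. Ayano and V. M. Buchstaber, \emph{Construction of two parametric deformation of KdV-hierarchy and solution in terms of meromorphic functions on the sigma divisor of a hyperelliptic curve of genus 3}, SIGMA \textbf{15} (2019), 032.

\bibitem[Ba]{Ba} H. F. Baker, \emph{On a system of differential equations leading to periodic functions}, Acta Math. \textbf{27} (1903), 135--156.

\bibitem[BEF]{BEF} H. W. Braden, V. Z. Enolski and Yu. N. Fedorov, \emph{Dynamics on strata of trigonal Jacobians and some integrable problems of rigid body motion}, arXiv:1210.3596.

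\bibitem[F]{F} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[G]{G} A. Guillot, \emph{Meromorphic vector fields with single-valued solutions on complex surfaces}, arXiv:1603.02288.

\bibitem[KM]{KM} J. Komeda and S. Matsutani, \emph{Jacobi inversion formulae for a curve in Weierstrass normal form}, arXiv:1805.10771.

\bibitem[KMM]{KMM} B. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, \emph{Singular sector of the KP hierarchy, $\bar\partial$-operators of non-zero index and associated integrable systems}, arXiv:solv-int/9806001.

\bibitem[KS]{KS} I. Krichever and T. Shiota, \emph{Abelian solutions of the KP equation}, arXiv:0804.0274; \emph{Abelian solutions of the soliton equations and geometry of abelian varieties}, arXiv:0804.0794.

\bibitem[M1]{M1} S. Matsutani, \emph{On relations of hyperelliptic Weierstrass al functions}, arXiv:nlin/0201019.

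\bibitem[M2]{M2} S. Matsutani, \emph{Relations of al functions over subvarieties in a hyperelliptic Jacobian}, Cubo \textbf{7} (2005), no. 3, 75--85; arXiv:nlin/0202035.

\bibitem[Mu]{Mu} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem[V]{V} P. Vanhaecke, \emph{Stratifications of hyperelliptic Jacobians and the Sato Grassmannian}, Acta Appl. Math. \textbf{40} (1995), 143--172.

\bibitem[WTC]{WTC} J. Weiss, M. Tabor and G. Carnevale, \emph{The Painlev\'e property for partial differential equations}, J. Math. Phys. \textbf{24} (1983), 522--526.

\end{thebibliography}

\end{document}
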